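\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Strongly Stable Matchings Reduce to Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\BIS}{\#\mathrm{BIS}}

\begin{document}

\maketitle

\begin{abstract}
In the strongly stable matching problem (SSMP) every vertex of a graph ranks its incident edges, and ties are allowed. An edge blocks a matching if neither of its endpoints would lose by switching to it and at least one would gain. A matching is strongly stable if no edge blocks it. The problem contains both stable marriage and perfect matching, and its combinatorial algorithms interleave proposals with matching computations. We show that in bipartite graphs ties can be eliminated. Replacing each edge with $n+1$ parallel copies, where $n$ is the number of vertices, and forbidding two of them gives an instance without ties whose stable matchings represent exactly the classes of strongly stable matchings. We use this to prove that SSMP is complete for the comparator circuit class $\CC$, and that a representation of all strongly stable matchings can be built within $\CC$. Thus SSMP is in $\NC$ if and only if stable marriage is, and it is not $\PP$-complete unless $\CC=\PP$. The same holds for super-stability. We also describe the individual matchings inside the classes, and deduce that approximately counting strongly stable matchings is equivalent to $\BIS$ and can be done in subexponential time. In non-bipartite graphs one perfect matching computation is the only extra cost of finding a strongly stable matching.
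\end{abstract}

\section{Introduction}

In the strongly stable matching problem (SSMP) we are given a graph $G=(V,E)$ with $n$ vertices and $m$ edges. Each vertex divides its incident edges into \emph{ties} and orders the ties from best to worst. It prefers any edge to being free. An edge \emph{blocks} a matching $M$ if both its endpoints like it at least as much as what they get in $M$, and one of them likes it more. If no edge blocks $M$, then $M$ is \emph{strongly stable}. If moreover no edge outside $M$ leaves both endpoints indifferent, then $M$ is \emph{super-stable}. Except in Section~\ref{sec:room} the graph is bipartite, with a set $A$ of men and a set $B$ of women.

Without ties SSMP is the stable marriage problem. If every list is a single tie and no vertex is isolated, it asks for a perfect matching. The known combinatorial algorithms draw on both special cases. Irving \cite{Irving} and Manlove \cite{Man99} alternate rounds of proposals with maximum matching computations, and Kavitha, Mehlhorn, Michail and Paluch \cite{KMMP} implemented this scheme in $O(nm)$ time. The structural theory was also built separately from the classical one. Manlove \cite{Man02} proved that the classes of strongly stable matchings form a distributive lattice, where two matchings are in one class if everybody is indifferent between them. Kunysz, Paluch and Ghosal \cite{KPG} represented this lattice by a partial order of $O(m)$ elements, answering a question of Gusfield and Irving \cite{GI}. Later work treated non-bipartite graphs \cite{Kun16,Kam} and edge weights \cite{Kun18}.

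In this paper we ask whether SSMP is really a harder problem than stable marriage. Polynomial time is too coarse a measure for this question, because stable marriage has two finer classifications. It is complete for the class $\CC$ of problems reducible to evaluating a comparator circuit \cite{MS,Sub,CFL}. This class lies between $\NL$ and $\PP$, and is conjectured to be incomparable with $\NC$ \cite{CFL}. Also, approximately counting stable matchings is equivalent to $\BIS$, the problem of approximately counting independent sets in bipartite graphs \cite{IL,DGGJ,CGM}. As far as we know, neither classification was available for SSMP. Garg \cite{Garg} gave parallel algorithms for instances with ties, but we know of no result placing SSMP in a class believed to be smaller than $\PP$.

We show that both classifications carry over. In Section~\ref{sec:aux} we reduce SSMP to stable marriage with forbidden edges by a local construction that performs no matching computation (Theorem~\ref{thm:elim}). In Section~\ref{sec:rep} we deduce that SSMP is $\CC$-complete and that a representation of all classes is computable in $\CC$ (Theorems~\ref{thm:rep} and~\ref{thm:cc}). In Section~\ref{sec:blocks} we look inside the classes. We split the edges that occur in strongly stable matchings into blocks, and show that the size of a class is a product of factors attached to single elements of the representation (Theorem~\ref{thm:blocks}). This gives $\CC$-completeness of super-stability, the equivalence with $\BIS$, and a subexponential approximation algorithm (Theorems~\ref{thm:super} and~\ref{thm:count}). Section~\ref{sec:room} treats arbitrary graphs (Theorem~\ref{thm:room}).

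These results have limits. We do not improve the sequential bound $O(nm)$. We also do not decide whether stable marriage is in $\NC$, or whether $\BIS$ has a polynomial-time approximation scheme. We prove that ties do not affect the answer to either question.

The ingredients of the reduction have earlier sources. Promoting rejected men to higher levels is the device of Kir\'aly \cite{Kir} for large weakly stable matchings and of Kavitha \cite{Kav} for popular matchings. The argument that enough levels force a maximum matching is taken from \cite{Kav}, and is close to the analysis of auctions \cite{DGS}. Parallel copies of edges were used for weak stability by Yokoi \cite{Yok}. What we add is that restarting the levels in every tie, and forbidding the two extreme ones, captures strong stability exactly.

\section{Preliminaries}\label{sec:prelim}

We assume that $G$ has at least one edge and no isolated vertices. Let $t(v)$ be the number of ties on the list of $v$, and let $r_v(e)\in\{1,\dots,t(v)\}$ be the position of the tie containing $e$. Rank $1$ is the best. For a matching $M$ put $\rho_M(v)=r_v(e)$ if $e\in M$ is incident to $v$, and $\rho_M(v)=t(v)+1$ if $v$ is free. An edge $e=uv$ blocks $M$ exactly when
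\[
 r_u(e)\le\rho_M(u)\quad\text{and}\quad r_v(e)\le\rho_M(v),
\]
and at least one inequality is strict. Hence strong stability depends only on the function $\rho_M$.

\begin{definition}
A \emph{profile} is a function $\rho=\rho_M$, where $M$ is strongly stable. Its \emph{class} is the set of matchings $N$ with $\rho_N=\rho$. An edge $e=uv$ is \emph{tight} for $\rho$ if $r_u(e)=\rho(u)$ and $r_v(e)=\rho(v)$. The graph $T_\rho$ consists of the vertices with $\rho(v)\le t(v)$ and the tight edges.
\end{definition}

The class of $\rho$ is the set of perfect matchings of $T_\rho$. We use the following form of the known description of the symmetric difference of two strongly stable matchings.

\begin{fact}[\cite{Man02}; see {\cite[Theorem 2 and Lemma 1]{KPG}}]\label{fact:parts}
Let $\rho,\sigma$ be profiles of a bipartite instance. Partition $V$ into
\begin{align*}
 U&=\{v:\rho(v)=\sigma(v)\},\\
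 Y&=\{a\in A:\rho(a)<\sigma(a)\}\cup\{b\in B:\rho(b)>\sigma(b)\},
\end{align*}
and the set of remaining vertices. The matchings of both classes leave the same vertices free, and each of their edges has both endpoints in one part.
\end{fact}

In particular a profile is determined by its values on men, so our classes are those of \cite{Man02,KPG}.

A \emph{strict instance} is a bipartite multigraph in which each vertex orders its incident edges linearly. A matching is \emph{stable} if no edge is strictly preferred by both its endpoints.

\begin{fact}[\cite{GI,Fle}]\label{fact:strict}
A strict instance has a stable matching, and all its stable matchings cover the same vertices. Let $N,N'$ be stable. Giving each man the better of his two edges yields a stable matching in which each woman has the worse of her two edges. The same holds with ``better'' and ``worse'' exchanged.
\end{fact}

For a set $F$ of edges, call a stable matching \emph{$F$-free} if it contains no edge of $F$. Both operations of Fact~\ref{fact:strict} preserve this property. So if $F$-free stable matchings exist, one of them is the best for all men and the worst for all women. We call it \emph{man-optimal}.

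We will twice use Birkhoff's representation of a ring of sets. Let $\mathcal S$ be a nonempty family of subsets of a finite set $\Omega$, closed under union and intersection. Let $S_0$ be its least member. For $\omega\in\Omega$ let $S_\omega$ be the least member containing $\omega$, if there is one. Define a digraph $D(\mathcal S)$ on $\Omega\cup\{s,\bot\}$ with arcs from $s$ to all elements of $S_0$, and from each $\omega$ to all elements of $S_\omega$. If $S_\omega$ does not exist, $\omega$ has an arc to $\bot$ instead. In any digraph with nodes $s$ and $\bot$, a set $X$ of other nodes is \emph{closed} if no arc leaves $X\cup\{s\}$.

\begin{fact}\label{fact:ring}
The closed sets of $D(\mathcal S)$ are the members of $\mathcal S$.
\end{fact}

Indeed, every member is closed, and a closed set $X$ equals $S_0\cup\bigcup_{\omega\in X}S_\omega$.

A function with output of polynomial length is \emph{computable in $\CC$} if the bits of its output can be decided in $\CC$. We need the following results.

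\begin{fact}[\cite{MS,Sub,CFL}]\label{fact:cc}
\begin{enumerate}
\item $\NL\subseteq\CC$, and $\CC$ is the class of problems decided by uniform $\mathsf{AC}^0$ circuits with gates for the comparator circuit value problem.
\item For complete strict lists and equally many men and women, the man-optimal stable matching is computable in $\CC$.
\item Given a bipartite graph with ordered vertices, it is $\CC$-complete to decide whether a given vertex is covered by the lexicographically first maximal matching.
\end{enumerate}
\end{fact}

By the first item, a computation stays in $\CC$ if it has a constant number of stages, each consisting of polynomially many parallel calls to logarithmic space, reachability or $\CC$ subroutines.

The second item extends to all strict instances. To remove parallel edges, replace a man with list $e_1,\dots,e_d$ by men $a_1,\dots,a_d$ and new women $c_1,\dots,c_{d-1}$. The list of $a_j$ is $c_{j-1},e_j,c_j$, with undefined entries omitted, and $c_j$ prefers $a_j$ to $a_{j+1}$. In the Gale--Shapley algorithm $a_{j+1}$ waits with $c_j$ until $e_j$ is rejected, so the new men together imitate the old one. Next equalise the sides with new vertices and append all missing pairs to the ends of the lists. Proposals along these pairs can be made last, and they displace no other edge.

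\section{Construction of the auxiliary graph $G^*$}\label{sec:aux}

The strict instance $G^*$ has the same vertices as $G$. Each edge $e$ is replaced with parallel copies $e^0,e^1,\dots,e^n$, and $i$ is called the \emph{level} of $e^i$. Preferences are defined as follows.
\begin{itemize}
\item Every vertex $v$ compares two copies first by the ranks $r_v$ of the original edges.
\item Among copies of equal rank, a man prefers lower levels and a woman prefers higher levels.
\item Copies of equal rank and equal level are compared by a fixed numbering of $E$.
\end{itemize}
Let $F$ be the set of copies of level $0$ or $n$. For a matching $N$ of $G^*$, let $\pi(N)$ be the matching of $G$ obtained by forgetting the levels. The instance $G^*$ has $(n+1)m$ edges and can be built in logarithmic space.

\begin{lemma}\label{lem:sound}
If $N$ is an $F$-free stable matching of $G^*$, then $\pi(N)$ is strongly stable.
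\end{lemma}

\begin{proof}
Suppose that $e=ab$ blocks $\pi(N)$ and that the man $a$ gains strictly. Then $a$ prefers $e^n$ to his position in $N$. The woman $b$ is free, or has an edge of worse rank, or has an edge of the same rank and of level less than $n$. In each case she prefers $e^n$, which contradicts the stability of $N$. If it is $b$ who gains strictly, the same argument applies to $e^0$.
\end{proof}

\begin{lemma}\label{lem:complete}
For every profile $\rho$ there is an $F$-free stable matching $N$ of $G^*$ such that $\pi(N)$ is in the class of $\rho$.
\end{lemma}

\begin{proof}
Let $M$ be in the class of $\rho$. Let $H$ be the subinstance of $G^*$ formed by the copies of the edges of $T_\rho$ at levels $1,\dots,n-1$, and let $N$ be any stable matching of $H$. All edges of $H$ at one vertex have the same rank for that vertex.

We first show that $N$ covers $T_\rho$. If not, then $M\oplus\pi(N)$ contains a path
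\[
 a_0,b_1,a_1,b_2,\dots,a_{k-1},b_k
\]
whose ends are free in $N$, with $a_{j-1}b_j\in M$ and $b_ja_j\in\pi(N)$. Its men are distinct, so $k\le n-1$. We claim that for $j=1,\dots,k$ the woman $b_j$ has an edge of $N$ of level at least $n-j$. Consider the copy of $a_{j-1}b_j$ at level $n-j$, which belongs to $H$. The man $a_{j-1}$ prefers it to his position in $N$: for $j=1$ he is free, and for $j>1$ his edge has level at least $n-j+1$ by induction. Since $N$ is stable in $H$, the woman $b_j$ has an edge that she prefers to this copy, and its level is at least $n-j$. For $j=k$ the claim contradicts the fact that $b_k$ is free.

So $\pi(N)$ is a perfect matching of $T_\rho$, and it is in the class of $\rho$. It remains to check that no copy $e^i$ blocks $N$ in $G^*$. If $e$ is not tight, then, since $e$ does not block $M$, some endpoint $v$ has $r_v(e)>\rho(v)$. This endpoint prefers its edge of $N$ to every copy of $e$. If $e$ is tight, its copies at levels $1,\dots,n-1$ do not block because $N$ is stable in $H$. The woman prefers her edge of $N$ to $e^0$, and the man prefers his to $e^n$.
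\end{proof}

The two lemmas give the reduction.

\begin{theorem}\label{thm:elim}
The profiles of $G$ are exactly the functions $\rho_{\pi(N)}$, where $N$ is an $F$-free stable matching of $G^*$. In particular, $G$ has a strongly stable matching if and only if $G^*$ has an $F$-free stable matching.
\end{theorem}

Note that the theorem concerns classes. Not every strongly stable matching needs to be of the form $\pi(N)$, and we recover the others in Section~\ref{sec:blocks}. Since a stable matching avoiding given edges can be found in linear time \cite{Dias,FIM}, the theorem also gives another proof of the bound $O(nm)$ of \cite{KMMP}.

\section{Representation of the classes}\label{sec:rep}

The usual algorithm for forbidden edges is sequential. It restarts the proposals whenever a forbidden edge is used, and a polynomial number of successive calls is not known to stay in $\CC$. We replace it with parallel calls followed by one reachability computation. The truncated instances below are analogous to those of \cite[Section 3]{KPG}.

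\begin{lemma}\label{lem:forb}
Given a strict instance $H$ and any set $F'$ of its edges, we can decide in $\CC$ whether an $F'$-free stable matching exists, and compute the man-optimal one if it does.
\end{lemma}

\begin{proof}
For a stable matching $N$, let $P(N)$ be the set of edges that their men strictly prefer to their positions in $N$. This set determines $N$, because each man gets the first edge of his list outside $P(N)$, if there is one. By Fact~\ref{fact:strict}, the family $\mathcal P$ of all sets $P(N)$ is closed under union and intersection. Its least member comes from the man-optimal stable matching of $H$.

Fix an edge $e$ with man $a$. We find the least member of $\mathcal P$ containing $e$. For every edge $f=ab$ that $a$ likes at least as much as $e$, delete $f$ and all edges that $b$ ranks below $f$. Call the resulting instance $H_e$.

Suppose that some stable matching $N$ of $H$ has $e\in P(N)$. Then each such woman $b$ has an edge of $N$ better than $f$. Hence $N$ is contained in $H_e$, and it is stable there. By Fact~\ref{fact:strict}, every stable matching $N'$ of $H_e$ covers all these women. So no deleted edge blocks $N'$, the matching $N'$ is stable in $H$, and $e\in P(N')$. Thus the stable matchings of $H_e$ are exactly the stable matchings $N$ of $H$ with $e\in P(N)$. We therefore compute the man-optimal stable matching of $H_e$ and test whether it is stable in $H$. If it is, it gives the least member of $\mathcal P$ containing $e$. If it is not, no member contains $e$. Doing this for all $e$ in parallel yields $D(\mathcal P)$.

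For each $f\in F'$, add an arc to $f$ from the edge that immediately precedes $f$ on its man's list, or from $s$ if $f$ is first. A set $P(N)$ is left by this arc exactly when $f\in N$. By Fact~\ref{fact:ring}, the closed sets of the new digraph correspond to the $F'$-free stable matchings. A closed set exists if and only if $\bot$ is not reachable from $s$. In that case the least one consists of the edges reachable from $s$.
\end{proof}

Let $\Omega=\{(v,r): v\in V,\ 1\le r\le t(v)\}$, so that $|\Omega|\le 2m$. We encode a profile by the set
\[
 S(\rho)=\{(a,r): a\in A,\ \rho(a)>r\}\ \cup\ \{(b,r): b\in B,\ \rho(b)\le r\}.
\]
This set determines $\rho$, and it grows as the men become worse off. The preferences of $G^*$ refine the ranks of $G$. Hence Theorem~\ref{thm:elim} and Fact~\ref{fact:strict} show that the family of all sets $S(\rho)$ is closed under union and intersection. If the family is nonempty, we denote its digraph by $D_G$. We write $\rho_0$ for the least profile, and $\rho_\omega$ for the least profile with $\omega\in S(\rho)$.

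\begin{theorem}\label{thm:rep}
We can decide in $\CC$ whether $G$ has a strongly stable matching. If it does, we can compute in $\CC$ the digraph $D_G$, whose closed sets are in bijection with the classes, together with a matching in the class of $\rho_0$ and in the class of each $\rho_\omega$ that exists.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:forb}, applied to $G^*$ and $F$, decides existence and gives a matching in the class of $\rho_0$.

Let $\omega=(v,r)$. If $v$ is a man, add to $F$ all copies of his edges of rank at most $r$. If $v$ is a woman, add all copies of her edges of rank greater than $r$. Call the resulting set $F_\omega$. The vertex $v$ is covered either by all stable matchings of $G^*$ or by none. In the first case, an $F$-free stable matching $N$ is $F_\omega$-free exactly when $\omega\in S(\rho_{\pi(N)})$. In the second case, all of them are $F_\omega$-free, and the truth of $\omega\in S(\rho)$ does not depend on $\rho$.

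So we compute the man-optimal $F_\omega$-free stable matching $N$. If it exists and $\omega\in S(\rho_{\pi(N)})$, then $\rho_\omega=\rho_{\pi(N)}$ by Theorem~\ref{thm:elim}. Otherwise $\rho_\omega$ does not exist. All $\omega$ are treated in parallel, and the bijection is that of Fact~\ref{fact:ring}.
\end{proof}

\begin{theorem}\label{thm:cc}
Deciding whether a bipartite instance has a strongly stable matching is $\CC$-complete. Hardness holds even if only one tie has more than one edge.
\end{theorem}

\begin{proof}
Membership is part of Theorem~\ref{thm:rep}. For hardness take a bipartite graph with ordered vertices and a vertex $b$, and call the vertices on the side of $b$ women. Let every vertex rank its neighbours in the given order. The lexicographically first maximal matching is stable in this strict instance. Hence it covers $b$ if and only if all stable matchings do.

Add two men adjacent only to $b$, and put them in one tie at the end of her list. A stable matching of the old instance that covers $b$ is strongly stable, and even super-stable, in the new one. Conversely, let $M$ be strongly stable in the new instance. If $b$ is free or matched to a new man, then some new man is free and his edge blocks $M$. So $M$ is a stable matching of the old instance that covers $b$. The result follows from Fact~\ref{fact:cc}.
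\end{proof}

\section{Blocks}\label{sec:blocks}

Assume that $G$ has a strongly stable matching. A class may contain exponentially many matchings, and $D_G$ does not distinguish between them. We now show that they are assembled from at most $m$ pieces that do not depend on the class.

\begin{definition}
The \emph{blocks of a profile} $\rho$ are the connected components of the union of all matchings in its class. A \emph{block} is a block of some profile.
\end{definition}

The blocks of $\rho$ partition the vertices of $T_\rho$. The matchings in the class are obtained by choosing a perfect matching independently in each block.

\begin{lemma}\label{lem:block}
If $\rho,\sigma$ are profiles and $\rho(v)=\sigma(v)\le t(v)$, then the block of $\rho$ containing $v$ is equal to the block of $\sigma$ containing $v$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices $u$ with $\rho(u)=\sigma(u)\le t(u)$. The graphs $T_\rho$ and $T_\sigma$ induce the same graph $T$ on $W$. By Fact~\ref{fact:parts}, no edge of a matching in either class leaves $W$. So each such matching restricts to a perfect matching of $T$. Replacing this restriction with any other perfect matching of $T$ does not change the profile. Hence, for both profiles, the blocks meeting $W$ are the components of the union of all perfect matchings of $T$.
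\end{proof}

For a block $C$, choose a man $a_C$ in it and let $r_C$ be his rank of its edges. Put $u_C=(a_C,r_C-1)$ and $u'_C=(a_C,r_C)$, where $(a,0)$ stands for $s$. For $X\subseteq\Omega$ let
\[
 x_C(X)=[\,u_C\in X\cup\{s\}\,]-[\,u'_C\in X\,],
\]
where $[\cdot]$ is $1$ for a true statement and $0$ for a false one. Let $p(C)$ be the number of perfect matchings of $C$.

\begin{theorem}\label{thm:blocks}
The blocks partition the set of edges that occur in strongly stable matchings, and they are computable in $\CC$. Each strongly stable matching is obtained exactly once by choosing a closed set $X$ of $D_G$ and a perfect matching in each block $C$ with $x_C(X)=1$. Conversely, every such choice gives a strongly stable matching. In particular, the number of strongly stable matchings is
\begin{equation}\label{eq:count}
 \sum_{X\ \mathrm{closed}}\ \prod_{C}p(C)^{x_C(X)}.
\end{equation}
\end{theorem}

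\begin{proof}
If blocks of two profiles share an edge, then the profiles agree on its endpoints, and the blocks are equal by Lemma~\ref{lem:block}. By the same lemma, $C$ is a block of $\rho$ if and only if $\rho(a_C)=r_C$. The value $x_C(S(\rho))$ is $1$ in this case and $0$ otherwise. This proves the description and the formula.

For the computation, note that the least profile with $\rho(a_C)\ge r_C$ has $\rho(a_C)=r_C$. So $C$ is a block of $\rho_0$ or of some $\rho_\omega$. Theorem~\ref{thm:rep} gives a matching $M$ in the class of each of these profiles. Direct the edges of $T_\rho$ from men to women, and add the reverses of the edges of $M$. An edge lies in a perfect matching of $T_\rho$ exactly when it is in $M$ or on an $M$-alternating cycle. Hence the blocks of $\rho$ are the subgraphs of $T_\rho$ induced by the strongly connected components.
\end{proof}

\subsection{Super-stable matchings}

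\begin{theorem}\label{thm:super}
Deciding whether a bipartite instance has a super-stable matching is $\CC$-complete. If one exists, a digraph whose closed sets correspond to the super-stable matchings is computable in $\CC$.
\end{theorem}

\begin{proof}
The reduction in Theorem~\ref{thm:cc} proves hardness. For membership, first test whether a strongly stable matching exists. A matching $M$ with profile $\rho$ is super-stable exactly when every tight edge is in $M$.

Call an edge \emph{solitary} if it forms a block by itself. A tight solitary edge is in $M$, by Lemma~\ref{lem:block}. If $M$ contains all tight edges, then all of them are solitary. So the super-stable matchings correspond to the profiles for which every tight edge is solitary.

Since no edge blocks $M$, an edge $e=ab$ is tight if and only if $\rho(a)\ge r_a(e)$ and $\rho(b)\ge r_b(e)$. For each edge $e=ab$ that is not solitary, add to $D_G$ an arc from $(a,r_a(e)-1)$ to $(b,r_b(e)-1)$, where $(b,0)$ stands for $\bot$. This arc leaves $S(\rho)\cup\{s\}$ exactly when $e$ is tight. The new digraph is the required one, and it has a closed set if and only if $\bot$ is not reachable from $s$.
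\end{proof}

\subsection{Counting}

We use approximation-preserving reductions in the sense of \cite{DGGJ}. Under these reductions $\BIS$ is equivalent to counting the downsets of a partial order \cite{DGGJ}, and to counting stable matchings \cite{IL,CGM}. We also need two algorithms. The number of perfect matchings of a bipartite graph has a fully polynomial randomised approximation scheme \cite{JSV}. The second algorithm concerns positive rational functions $w$ on the subsets of a $d$-element set that satisfy $w(X\cap X')\,w(X\cup X')\ge w(X)\,w(X')$. If $w$ can be evaluated in time polynomial in $d$, then $\sum_X w(X)$ can be approximated to any fixed relative error in randomised time $\exp(O(d^{1/3}\log^{4/3}d))$ \cite[Theorem 1.2]{LY}.

\begin{theorem}\label{thm:count}
Counting the strongly stable matchings of a bipartite instance is equivalent to $\BIS$ under approximation-preserving reductions. Their number can be approximated to any fixed relative error in randomised time $\exp(O(m^{1/3}\log^{4/3}m))$.
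\end{theorem}

\begin{proof}
Instances without ties show that the problem is $\BIS$-hard. For the converse, let $\varepsilon\in(0,1)$ be the required error and put $k=\lceil 4n/\varepsilon\rceil$. Using \cite{JSV} we find, with high probability, integers $0\le j_C=O(kn\log n)$ such that
\[
 \bigl|\,j_C\ln(1+1/k)-\ln p(C)\,\bigr|\le 2/k\qquad\text{for every block }C.
\]
A profile has at most $n/2$ blocks. So replacing each $p(C)$ with $(1+1/k)^{j_C}$ changes \eqref{eq:count} by a factor of at most $e^{\varepsilon/4}$.

We express the new weights by adding nodes to $D_G$. For a node $u$ and positive integers $\alpha,\beta$, attach a directed path of $\alpha-1$ new nodes leading into $u$, and a directed path of $\beta-1$ new nodes leading out of $u$. A closed set $X$ has $\alpha$ extensions to these nodes if $u\in X\cup\{s\}$, and $\beta$ extensions otherwise. For each block $C$, attach $j_C$ such gadgets with $(\alpha,\beta)=(k+1,k)$ to $u_C$, and $j_C$ gadgets with $(\alpha,\beta)=(k,k+1)$ to $u'_C$. Together they multiply the contribution of $X$ by
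\[
 \bigl(k(k+1)\bigr)^{j_C}\,(1+1/k)^{j_C\,x_C(X)}.
\]
The first factor does not depend on $X$, so it suffices to approximate the number of closed sets of the new digraph. Delete the nodes that are reachable from $s$ or can reach $\bot$, and contract the strongly connected components. The closed sets become the downsets of a partial order of polynomial size. This completes the reduction.

For the algorithm, fix $\varepsilon$ and compute rational numbers $q(C)\ge1$ of polynomial length with $|\ln q(C)-\ln p(C)|\le 2/k$. For $X\subseteq\Omega$ let $c(X)$ be the number of arcs of $D_G$ leaving $X\cup\{s\}$. Put
\[
 w(X)=\delta^{c(X)}\prod_C q(C)^{x_C(X)},\qquad
 \delta=\frac{\varepsilon}{4\cdot2^{|\Omega|}\prod_Cq(C)}.
\]
The function $c$ is submodular, each $x_C$ is modular, and $\delta<1$. Hence $w$ satisfies the condition of \cite{LY}, with $d=|\Omega|\le2m$. Each closed set has weight at least $1$, and the other sets have total weight at most $\varepsilon/4$. So $\sum_Xw(X)$ is within a factor $e^{\varepsilon/2}$ of \eqref{eq:count}.
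\end{proof}

\section{Non-bipartite graphs}\label{sec:room}

Now let $G$ be an arbitrary graph. Profiles and the graphs $T_\rho$ are defined as before. Kunysz \cite{Kun16} gave a sequential algorithm and a representation for this case. We use the bipartite double cover $\widehat G$, as Dean and Munshi \cite{DM} did for preferences without ties. It has a man $v^+$ and a woman $v^-$ for each vertex $v$, and edges $u^+v^-$ and $v^+u^-$ for each edge $uv$. Both copies of $v$ inherit the ranks of $v$.

Call a profile $\sigma$ of $\widehat G$ \emph{symmetric} if $\sigma(v^+)=\sigma(v^-)$ for all $v$. We then regard it as a function on $V$, and write $T_\sigma$ for the corresponding subgraph of $G$. A matching of $G$ is strongly stable exactly when its double is strongly stable in $\widehat G$. So each profile of $G$ is a symmetric profile of $\widehat G$. Conversely, a symmetric profile $\sigma$ is a profile of $G$ if and only if $T_\sigma$ has a perfect matching. The next lemma says that this condition does not depend on $\sigma$.

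\begin{lemma}\label{lem:sym}
If $G$ has a strongly stable matching, then every symmetric profile of $\widehat G$ is a profile of $G$.
\end{lemma}

\begin{proof}
Let $M$ be strongly stable in $G$, with profile $\rho$. Let $N$ be a strongly stable matching of $\widehat G$ with symmetric profile $\sigma$. Let $P$, $Q$ and $R$ be the sets of vertices of $G$ on which $\rho<\sigma$, $\rho>\sigma$ and $\rho=\sigma$, respectively.

Apply Fact~\ref{fact:parts} in $\widehat G$. The part $Y$ is $P^+\cup Q^-$, so $N$ matches $P^+$ perfectly with $Q^-$. As $P$ and $Q$ are disjoint, these edges give a matching $N'$ of $G$ that covers exactly $P\cup Q$ and has the ranks prescribed by $\sigma$. The part $U$ is $R^+\cup R^-$, so no edge of $M$ leaves $R$. Let $M'$ consist of $N'$ and the edges of $M$ inside $R$. Then $M'$ is a matching of $G$ with $\rho_{M'}=\sigma$, and hence it is strongly stable.
\end{proof}

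\begin{theorem}\label{thm:room}
For an arbitrary instance $G$ we can, in $\CC$, either conclude that there is no strongly stable matching, or compute a subgraph $T$ and a 2-CNF formula $\Phi$ with the following properties.
\begin{enumerate}
\item $G$ has a strongly stable matching if and only if $T$ has a perfect matching, and every perfect matching of $T$ is strongly stable in $G$.
\item If $G$ has a strongly stable matching, then its classes are in bijection with the satisfying assignments of $\Phi$.
\end{enumerate}
Consequently SSMP in arbitrary graphs is in $\RNC$ (with two-sided error) if and only if stable marriage is.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rep} to $\widehat G$. If $\widehat G$ has no strongly stable matching, neither does $G$. Otherwise take a variable for each node of $D_{\widehat G}$. Make $s$ true and $\bot$ false, and write an implication for each arc. A profile $\sigma$ is symmetric exactly when, for all $v$ and $r$, the set $S(\sigma)$ contains just one of $(v^+,r)$ and $(v^-,r)$. Adding these conditions gives a 2-CNF formula $\Phi$ whose satisfying assignments are the symmetric profiles.

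We solve $\Phi$ using reachability in its implication graph, following \cite{APT}. If a literal and its negation are in one strongly connected component, then $\Phi$ is unsatisfiable and $G$ has no strongly stable matching. Otherwise order the components by the number of literals reachable from them, breaking ties by the least index of a literal in the component. This is a reverse topological order. Making each literal true when its component precedes that of its negation satisfies $\Phi$. Let $\sigma$ be the resulting symmetric profile, and output $T=T_\sigma$. Both properties follow from Lemma~\ref{lem:sym}.

Finally, perfect matching is in $\RNC$ \cite{MVV}. If stable marriage is in $\RNC$, then so is all of $\CC$, and hence so is SSMP. The converse follows from Theorem~\ref{thm:cc}.
\end{proof}

\end{document}
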